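\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\dg}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{f}}
\newcommand{\lgo}{\mathfrak{l}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\wg}{\mathfrak{w}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\spn}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Ideals of Lie algebras with complex structures]{Ideals and direct factors of Lie algebras with complex structures}
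\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the absence of complex structures on a nilpotent Lie algebra cannot always be remedied by extending the algebra: in every dimension $n\geq 15$ there is a rational filiform Lie algebra which is not an ideal of any Lie algebra with a complex structure. We also characterize the direct factors of Lie algebras with a complex structure, and prove that a filiform Lie algebra is such a factor if and only if it is not characteristically nilpotent. In particular, there are nilpotent Lie algebras $\hg$ such that $\hg\oplus\hg$ has no complex structure, and their least dimension is $7$. No filiform Lie algebra of dimension at least $4$ is a direct factor of a Lie algebra with a hypercomplex or a complex product structure.
\end{abstract}

\maketitle

\section{Introduction}

A complex structure on a real Lie algebra is the same thing as a left-invariant complex structure on an associated Lie group. For nilpotent Lie algebras the existence problem was solved in dimension $6$ by Salamon \cite{S}. In arbitrary dimension only obstructions are known. The basic one is due to Goze and Remm \cite{GR}, who proved that a filiform Lie algebra has no complex structure; further restrictions on the central series were found in \cite{GVR,M2,LUV}.

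It is natural to ask whether a Lie algebra $\hg$ without complex structures acquires one after being enlarged. Barberis, Moroianu and Tolcachier \cite{BMT} have recently proved that $\hg\oplus\RR^2$ has a complex structure only if $\hg$ does, and that adding a Heisenberg factor has the same effect as adding $\RR$. They also gave an $8$-dimensional Lie algebra without complex structures which is an ideal of a $10$-dimensional one that has them. Czarnecki and Sroka \cite{CS} decided for which $3$-dimensional $\hg$ the sum $\hg\oplus\hg$ has a complex structure. In these results the algebra added to $\hg$ is of a prescribed kind. They leave open whether every nilpotent Lie algebra is a direct factor, or at least an ideal, of \emph{some} Lie algebra with a complex structure. It is always a subalgebra of one, and always a quotient of one (Corollary \ref{easy}).

The aim of this article is to answer both questions in the negative. Our main result is Theorem \ref{ideal}. Together with Proposition \ref{exist}, it gives in each dimension $n\geq 15$ a rational filiform Lie algebra $\wg_n$ such that no Lie algebra containing $\wg_n$ as an ideal has a complex structure. Nothing is assumed about the larger algebra, which need not be solvable and may have any finite dimension. For direct factors we obtain a criterion valid for all Lie algebras (Proposition \ref{factor}) and a complete classification in the filiform case (Theorem \ref{filiform}): the filiform factors are exactly those which are not characteristically nilpotent, and the complementary factor is never smaller than the filiform one. This contains the theorem of Goze and Remm. For hypercomplex and complex product structures there are no filiform factors of dimension at least $4$ (Theorem \ref{triple}).

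The proofs rest on the fact that a complex structure induces a second Lie bracket on each ideal $\hg$, together with two conjugate actions of the new Lie algebra on $\hg^\CC$ by derivations. When $\hg$ is filiform and has few derivations, comparing these actions produces an automorphism without fixed vectors.

We fix notation in \S2 and construct the second bracket in \S3. Filiform direct factors are treated in \S4 and ideals in \S5. In \S6 we give examples and state the consequences for nilmanifolds.

Unless we say otherwise, Lie algebras are finite dimensional over $\RR$, and $\hg\oplus\kg$ denotes a direct sum of ideals.

\section{Preliminaries}

A \emph{complex structure} on $\ggo$ is an endomorphism $J$ such that $J^2=-\Id$ and
\begin{equation}\label{nij}
[Jx,Jy]=[x,y]+J\big([Jx,y]+[x,Jy]\big),\qquad x,y\in\ggo .
\end{equation}
Passing to the $i$-eigenspace, complex structures correspond to complex subalgebras of $\ggo^\CC$ which are complementary to their conjugates.

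A \emph{hypercomplex structure} is a pair $\{J_1,J_2\}$ of anticommuting complex structures. A \emph{complex product structure} \cite{AS} is an anticommuting pair $\{J_1,J_2\}$ where $J_1$ is a complex structure, $J_2^2=\Id$, and the eigenspaces of $J_2$ are subalgebras. In both cases, each $J$ in $\mathcal J=\spn\{J_1,J_2,J_1J_2\}$ satisfies $J^2=-q(J)\Id$, where $q$ is a nondegenerate quadratic form on $\mathcal J$. There is a torsion-free connection for which $J_1$ and $J_2$ are parallel \cite{O,AS}, so every $J\in\mathcal J$ with $q(J)=1$ is a complex structure.

A nilpotent Lie algebra is \emph{characteristically nilpotent} if all its derivations are nilpotent. This property, as well as the existence of an invertible derivation, is unaffected by complexification. An automorphism is \emph{fixed-point-free} if $1$ is not one of its eigenvalues.

We write $\hg^1=\hg$ and $\hg^{j+1}=[\hg,\hg^j]$. A nilpotent Lie algebra $\hg$ of dimension $n\geq 4$ is \emph{filiform} if $\hg^{n-1}\neq 0$. In that case we put
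\[
F^1=\hg,\qquad F^j=\hg^{j-1}\ \ (j\geq 3),\qquad F^2=\{x\in\hg:[x,F^3]\subset F^5\}.
\]
These ideals form a complete flag, preserved by all automorphisms and derivations, and $F^n$ is the centre. We use the same symbols for their complexifications, and we write $F^j\hg$ when the algebra has to be specified.

For $3\leq j\leq n-1$, the map $F^j/F^{j+1}\to F^{j+1}/F^{j+2}$ induced by $\ad x$ is given by a nonzero real linear form $\lambda_j(x)$, which vanishes on $F^3$. We call $x$ \emph{regular} if $\lambda_j(x)\neq0$ for all these $j$. Then $\ad x$ acts on $F^3$ as a single Jordan block, whose invariant subspaces are the $F^j$, $j\geq3$. Vergne's classification of naturally graded filiform algebras \cite{V} gives
\begin{equation}\label{vergne}
\ker\lambda_j=F^2\qquad\text{for } 3\leq j\leq n-2 .
\end{equation}

The next lemma is a variant of the argument of \cite{GR}.

\begin{lem}\label{generic}
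Let $\hg$ be filiform and let $\sg\subset\hg^\CC$ be a complex subalgebra with $\sg+\overline\sg=\hg^\CC$. Then either $\sg=\hg^\CC$, or $\sg=\CC X+F^3$, where $X$ is regular and $X,\overline X$ are linearly independent modulo $F^3$. In the second case the centre of $\sg$ is $F^n$.
\end{lem}

\begin{proof}
If $\sg$ maps onto $\hg^\CC/F^3$ then $\sg=\hg^\CC$, by nilpotency. Otherwise $\sg=\CC X+(\sg\cap F^3)$, with $X,\overline X$ independent modulo $F^3$. A real form $\lambda_j$ vanishing on $X$ would vanish on $\overline X$, and hence identically. So $X$ is regular, and therefore $\sg\cap F^3=F^j$ for some $j\geq3$. From $\hg^\CC=\CC X+\CC\overline X+F^j$ we get $j=3$. Finally, the elements of $\sg\setminus F^3$ are regular, so they do not centralize $F^3$, and the centralizer of $X$ in $F^3$ is $F^n$.
\end{proof}

\section{Ideals of Lie algebras with a complex structure}

In this section $\hg$ is an arbitrary Lie algebra.

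\begin{prop}\label{second}
Let $\hg$ be an ideal of a Lie algebra $\ggo$ with a complex structure $J$. For $x,y\in\hg$ put
\[
x*y=[Jx,y]+[x,Jy],\qquad \rho(x)=\ad(Jx)|_{\hg}.
\]
Then $\bg=(\hg,*)$ is a Lie algebra, and the maps $\rho_\pm=\rho\pm i\ad$ extend to mutually conjugate homomorphisms $\bg^\CC\to\Der(\hg^\CC)$.
\end{prop}

\begin{proof}
The real linear map $\iota:\hg\to\ggo^\CC$, $\iota(x)=Jx+ix$, is injective, and \eqref{nij} says that $[\iota(x),\iota(y)]=\iota(x*y)$. Hence $*$ is a Lie bracket. Composing $\iota$ with the action of $\ggo^\CC$ on its ideal $\hg^\CC$ we obtain $\rho_+$, and $\rho_-$ is its conjugate.
\end{proof}

When $\hg$ is abelian, $x\cdot y=\rho(x)y$ is a left-symmetric product, and we recover the familiar relation between such products and complex structures (see \cite{AS}). When $\hg$ is a direct factor, we are led to the modified Yang--Baxter equation
\begin{equation}\label{ybe}
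[Rx,Ry]-R\big([Rx,y]+[x,Ry]\big)=[x,y],\qquad x,y\in\hg,
\end{equation}
for a real endomorphism $R$ of $\hg$. Setting $x*y=[Rx,y]+[x,Ry]$, equation \eqref{ybe} is equivalent to
\[
[(R+i)x,(R+i)y]=(R+i)(x*y).
\]
As $R+i:\hg\to\hg^\CC$ is injective, $\hg_R=(\hg,*)$ is then a Lie algebra, and $R_\pm=R\pm i:\hg_R^\CC\to\hg^\CC$ are homomorphisms. These facts, and the Cayley transform used in \S4, go back to Semenov-Tian-Shansky \cite{STS}.

\begin{prop}\label{factor}
There is a Lie algebra $\kg$ such that $\hg\oplus\kg$ has a complex structure if and only if \eqref{ybe} has a solution. More precisely:

{\rm (i)} if $J$ is a complex structure on $\hg\oplus\kg$, then the $\hg$-component $R_J$ of $J|_\hg$ solves \eqref{ybe};

{\rm (ii)} if $R$ solves \eqref{ybe}, then $\hg\oplus\hg_R$ has a complex structure.
\end{prop}

\begin{proof}
For (i), take the $\hg$-component of \eqref{nij} with $x,y\in\hg$. For (ii), the graph $\{(R_+u,u):u\in\hg_R^\CC\}$ is a subalgebra of $(\hg\oplus\hg_R)^\CC$. Its conjugate is the graph of $R_-$, and the two are complementary because $R_+-R_-=2i\Id$.
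\end{proof}

\begin{prop}\label{double}
If $\hg$ has an invertible derivation $D$, then $\hg\oplus\hg$ has a complex structure.
\end{prop}

\begin{proof}
For small real $t\neq0$, the automorphism $\tau=\exp(itD)$ of $\hg^\CC$ has the property that $\tau^2$ is fixed-point-free. The graph of $\tau$ is a subalgebra of $(\hg\oplus\hg)^\CC$, and its conjugate is the graph of $\tau^{-1}$. These graphs are complementary.
\end{proof}

\begin{cor}\label{easy}
Every nilpotent Lie algebra $\hg$ is a subalgebra of a nilpotent Lie algebra with a complex structure, and also a quotient of one.
\end{cor}

\begin{proof}
We have $\hg\subset\hg^\CC$. Moreover, $\hg$ is a quotient of a free nilpotent Lie algebra $\fg$. This algebra is positively graded, so Proposition \ref{double} applies to it, and $\hg$ is a quotient of $\fg\oplus\fg$.
\end{proof}

\section{Filiform direct factors}

We determine here the filiform Lie algebras for which \eqref{ybe} can be solved.

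\begin{thm}\label{filiform}
For a filiform Lie algebra $\hg$ of dimension $n\geq4$, the following are equivalent:

{\rm (i)} $\hg\oplus\kg$ has a complex structure for some Lie algebra $\kg$;

{\rm (ii)} $\hg\oplus\hg$ has a complex structure;

{\rm (iii)} $\hg^\CC$ has a fixed-point-free automorphism;

{\rm (iv)} $\hg$ has an invertible derivation;

{\rm (v)} $\hg$ is not characteristically nilpotent.

\noindent Moreover, any $\kg$ as in {\rm (i)} satisfies $\dim\kg\geq n$.
\end{thm}

The proof needs two lemmas.

\begin{lem}\label{cayley}
If $\hg$ is filiform and $R$ solves \eqref{ybe}, then $R_+$ and $R_-$ are invertible, and $\sigma=R_-R_+^{-1}$ is a fixed-point-free automorphism of $\hg^\CC$.
\end{lem}

\begin{proof}
The image $\sg$ of $R_+$ is a subalgebra, and $\overline\sg$ is the image of $R_-$. Since $R_+-R_-=2i\Id$, we have $\sg+\overline\sg=\hg^\CC$.

Suppose that $\sg\neq\hg^\CC$. By Lemma \ref{generic}, $\sg$ has codimension $1$ and centre $F^n$. So $\ker R_-=\CC u$ is a $1$-dimensional ideal of $\hg_R^\CC$, and $R_+u=2iu$ spans a $1$-dimensional ideal of the nilpotent algebra $\sg$. Such an ideal is central, whence $\CC u=F^n$. But $F^n$ is stable under conjugation, and an $i$-eigenspace of a real operator is not.

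Thus $R_\pm$ are isomorphisms $\hg_R^\CC\to\hg^\CC$, and $\Id-\sigma=2iR_+^{-1}$ is invertible.
\end{proof}

The statement on derivations in the next lemma also follows from the classification of filiform algebras with a torus of derivations \cite{GK}. We need it for automorphisms of finite order as well, so we give a proof.

\begin{lem}\label{dich}
Let $\hg$ be a complex filiform Lie algebra of dimension $n\geq4$ without invertible derivations. Then $\hg$ is characteristically nilpotent and has no fixed-point-free automorphism.
\end{lem}

\begin{proof}
Let $\sigma$ be an automorphism, with eigenvalues $\alpha$ on $F^1/F^2$ and $\beta$ on $F^2/F^3$. We claim that
\begin{equation}\label{roots}
\alpha^m=1\ \text{ for some } 1\leq m\leq n-4,\qquad \beta\ \text{ is a power of }\alpha .
\end{equation}
Replacing $\sigma$ by its semisimple part, we can choose eigenvectors $e_1\notin F^2$ and $e_2\in F^2\setminus F^3$. Put $e_{j+1}=[e_1,e_j]$ for $2\leq j\leq n-2$. By \eqref{vergne}, for $2\leq j\leq n-1$ the vector $e_j$ lies in $F^j\setminus F^{j+1}$, and its eigenvalue is $\beta\alpha^{j-2}$. If $[e_1,e_{n-1}]\neq0$ we call this vector $e_n$ (type I). Otherwise we set $e_n=[e_2,e_{n-1}]\neq0$ (type II).

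For $2\leq i<j\leq n-1$ write $[e_i,e_j]=\sum_k c_{ij}^ke_k$. Only terms with $k\geq i+j-1$ occur. Let $\mathcal R$ be the set of numbers $k-i-j+2$ with $c_{ij}^k\neq0$, where $k=n$ is omitted in type II. Let $\mathcal M$ be the set of numbers $n+1-i-j$ with $c_{ij}^n\neq0$ in type II, and let $\mathcal M=\{0\}$ in type I. Then
\[
\mathcal R\subset\{1,\dots,n-3\},\qquad 0\in\mathcal M\subset\{0,\dots,n-4\},
\]
and comparing eigenvalues gives $\beta=\alpha^r$ for $r\in\mathcal R$ and $\alpha^m=1$ for $m\in\mathcal M$. Hence \eqref{roots} holds except possibly in the following two cases, in each of which we find an invertible derivation.

\smallskip
(a) \emph{$\mathcal R\subset\{r\}$ for some $r\geq1$, and $\mathcal M=\{0\}$.} Give $e_1$ degree $1$, give $e_j$ degree $r+j-2$ for $2\leq j\leq n-1$, and give $e_n$ degree $r+n-2$ in type I and $2r+n-3$ in type II. This is a positive grading of $\hg$.

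\smallskip
(b) \emph{$\mathcal R$ is empty and the basis is of type II.} On $V=\spn\{e_2,\dots,e_{n-1}\}$ we have $[v,w]=\omega(v,w)e_n$, and $T=\ad e_1|_V$ is a single Jordan block leaving $\omega$ invariant. The radical of $\omega$ is $T$-invariant and does not contain $e_{n-1}$, so it is zero. By the Jacobson--Morozov theorem there is $H\in\mathfrak{sp}(V,\omega)$ with $[H,T]=2T$. For large $c$, the formulas $De_1=2e_1$, $D|_V=H+c\Id$, $De_n=2ce_n$ define an invertible derivation.

\smallskip
This proves \eqref{roots}. It follows that one of the eigenvalues $\beta\alpha^{j-2}$, $2\leq j\leq n-1$, equals $1$. If $D$ is a derivation, then \eqref{roots} applied to all the automorphisms $\exp(tD)$ shows that $D$ is nilpotent on $\hg/F^3$, and hence on $\hg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filiform}]
Proposition \ref{double} gives (iv)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(v) are obvious. Proposition \ref{factor} and Lemma \ref{cayley} give (i)$\Rightarrow$(iii). By Lemma \ref{dich}, each of (iii) and (v) implies (iv).

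Let $J$ be a complex structure on $\hg\oplus\kg$. On the $J$-invariant subspace $\hg\cap J\hg$ we have $R_J=J$. Since $R_J\pm i$ are invertible, this subspace is zero, and so $\dim\kg\geq n$.
\end{proof}

When there is a whole quadric of complex structures, the fact that $R_J$ depends linearly on $J$ excludes the remaining filiform algebras too.

\begin{thm}\label{triple}
If $\hg$ is filiform of dimension at least $4$ and $\kg$ is any Lie algebra, then $\hg\oplus\kg$ has neither a hypercomplex structure nor a complex product structure.
\end{thm}

\begin{proof}
Assume that it has one, and let $\mathcal J$ and $q$ be as in \S2. If $q(J)=1$, then $R_J=i(\Id+\sigma)(\Id-\sigma)^{-1}$ for the automorphism $\sigma$ of Lemma \ref{cayley}, so $R_J$ preserves the flag $(F^j)$. Such elements $J$ span $\mathcal J$. Hence the flag is preserved by $R_J$ for all $J\in\mathcal J$, and the eigenvalue of $R_J$ on $F^j/F^{j+1}$ is a linear form $r_j$ on $\mathcal J$.

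For $j=2,3$, apply \eqref{ybe} to $x\notin F^2$ and $y\in F^j\setminus F^{j+1}$, and reduce modulo $F^{j+2}$. We find that $r_1r_j-r_{j+1}(r_1+r_j)=1$ on the quadric $q=1$. By homogeneity,
\begin{equation}\label{quad}
q=r_1r_2-r_3(r_1+r_2)=r_1r_3-r_4(r_1+r_3)
\end{equation}
as quadratic forms on $\mathcal J$. As $q$ is nondegenerate, $r_1,r_2,r_3$ are linearly independent. On the plane $r_1=0$ we get $r_2r_3=r_3r_4$, so $r_4=r_2+\kappa r_1$ for some $\kappa\in\RR$. Substituting in \eqref{quad} and dividing by $r_1$ yields
\[
\kappa r_1+2r_2+(\kappa-2)r_3=0,
\]
which is a contradiction.
\end{proof}

\begin{rem}
The bound on the dimension is needed: if $\hg$ is the $3$-dimensional Heisenberg algebra, then $\hg\oplus\hg$ has complex product structures \cite{A}.
\end{rem}

\section{Filiform Lie algebras which are not ideals}

For an ideal which is not a direct factor, the maps $\rho_\pm$ may involve outer derivations. We shall see in \S6 that these can remove the obstruction of Theorem \ref{filiform}. We therefore turn to algebras with very few outer derivations.

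Let $W_n$ be the Lie algebra with basis $e_1,\dots,e_n$ and bracket $\mu(e_i,e_j)=(j-i)e_{i+j}$, where $e_k=0$ for $k>n$. We say that $\hg$ is of \emph{Witt type} if it has a basis $e_1,\dots,e_n$ with
\[
[e_i,e_j]-(j-i)e_{i+j}\in\spn\{e_k:k>i+j\}\qquad\text{for all } i,j.
\]
Such an algebra is filiform, with $F^j=\spn\{e_k:k\geq j\}$. Filiform algebras close to $W_n$ also provide the nilmanifolds without affine structures of Benoist \cite{B}.

\begin{thm}\label{ideal}
Let $\hg$ be of Witt type and of dimension $n\geq11$, and suppose that $\qg=\hg/F^{n-3}$ is characteristically nilpotent. Then no Lie algebra containing $\hg$ as an ideal has a complex structure.
\end{thm}

\subsection{Derivations}
A linear map $E$ has \emph{weight} $k$ if $Ee_j=a_je_{j+k}$ for some scalars $a_j$. We denote by $\End_k$ the space of linear maps sending each $F^j$ into $F^{j+k}$. For a skew bilinear map $\nu$ we set
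\[
\delta_\nu E(x,y)=E\nu(x,y)-\nu(Ex,y)-\nu(x,Ey).
\]
Let $E_0e_j=je_j$, and let $E_k=\mu(e_k,\cdot)$ for $k\geq1$. These are derivations of $W_n$, and $E_k$ has weight $k$.

\begin{lem}\label{witt}
Let $E$ have weight $k$, with $0\leq k\leq n-5$. If $\delta_\mu E$ vanishes on $(e_2,e_3)$ and on all pairs $(e_1,e_j)$, then $E$ is a multiple of $E_k$.
\end{lem}

\begin{proof}
The hypotheses read
\begin{gather*}
(j-1)a_{j+1}=(j-1-k)a_1+(j-1+k)a_j\qquad(2\leq j\leq n-k-1),\\
a_5=(1-k)a_2+(1+k)a_3 .
\end{gather*}
The first line determines $E$ from $(a_1,a_2)$. As $E_k$ is a nonzero solution, it is enough to see that the second line is a nontrivial condition on $(a_1,a_2)$.

For $(a_1,a_2)=(0,1)$, the difference of its two sides is
\[
\tfrac16(k+1)(k+2)(k+3)-(k^2+k+2)=\tfrac16(k-1)(k^2+k+6),
\]
which is nonzero if $k\neq1$. For $k=1$ and $(a_1,a_2)=(1,0)$ we get $a_3=0$, $a_4=\frac12$, $a_5=\frac43$, so the difference is $\frac43$.
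\end{proof}

Now let $\hg$ be as in Theorem \ref{ideal}, and put
\[
\dg=\Der(\hg^\CC),\qquad \ngo=\{N\in\dg: N\hg^\CC\subset F^{n-2}\}.
\]
Clearly $\ngo$ is an ideal of $\dg$.

\begin{lem}\label{der}
We have $\dg\subset\End_1$, $\ngo\subset\End_{n-4}$ and $\dg=\ad\hg^\CC+\ngo$. There is a surjective homomorphism $\pi:\dg\to\qg^\CC$, with kernel $\ngo$ and commuting with conjugation, such that $\pi(\ad x)=x+F^{n-3}$. Moreover, for $x,y\in\hg^\CC$ and $N,N'\in\ngo$,
\begin{equation}\label{comm}
[\ad x+N,\ad y+N']=\ad\big([x,y]+Ny-N'x\big).
\end{equation}
\end{lem}

\begin{proof}
A derivation $D$ induces a nilpotent derivation of $\qg^\CC$. It is therefore nilpotent, and lies in $\End_1$. If $D\in\End_k$, its component of weight $k$ is a derivation of $W_n^\CC$. By Lemma \ref{witt}, subtracting multiples of $\ad e_1,\dots,\ad e_{n-5}$ in turn brings $D$ into $\End_{n-4}$. Subtracting a multiple of $\ad e_{n-4}$ we also get $De_1\in F^{n-2}$, and then $D\in\ngo$. So $\dg=\ad\hg^\CC+\ngo$. Since $\ad x\in\ngo$ exactly when $x\in F^{n-3}$, we obtain $\pi$.

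For $N\in\ngo$, the Leibniz rule gives $NF^3\subset F^{n-1}$, $NF^4\subset F^n$ and $NF^5=0$. Thus $N\in\End_{n-4}$ and $[\ngo,\ngo]=0$, and \eqref{comm} follows.
\end{proof}

In particular, $\dg$ is a nilpotent Lie algebra. We call $D\in\dg$ \emph{regular} if $\pi(D)\notin F^2\qg^\CC$. By Lemma \ref{der}, a regular $D$ maps $F^k/F^{k+1}$ onto $F^{k+1}/F^{k+2}$ for $3\leq k\leq n-1$. Note also that $[D,\ad v]=\ad(Dv)$ and that $\dim\ad F^k=n-k$.

\subsection{Proof of Theorem \ref{ideal}}
Suppose that $\hg$ is an ideal of a Lie algebra with a complex structure. Proposition \ref{second} provides an $n$-dimensional complex Lie algebra $B=\bg^\CC$ and conjugate homomorphisms $\rho_\pm:B\to\dg$ with $\rho_+-\rho_-=2i\ad$. Put
\[
\lgo_\pm=\rho_\pm(B),\qquad \varphi_\pm=\pi\rho_\pm:B\to\qg^\CC .
\]
Then $\varphi_+-\varphi_-$ is surjective. So Lemma \ref{generic} applies to $\sg=\varphi_+(B)$, whose conjugate is $\varphi_-(B)$. We consider its two alternatives separately.

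\smallskip
{\bf (A)} First case: $\sg=\CC X+F^3\qg^\CC$, with $X$ regular and $X,\overline X$ independent modulo $F^3\qg^\CC$.

Modulo $F^3\qg^\CC$ we have $\varphi_+=\chi_+X$ and $\varphi_-=\chi_-\overline X$ for linear forms $\chi_\pm$ on $B$. These forms are independent, because $\varphi_+-\varphi_-$ is onto. Choose $b\in B$ with $\chi_+(b)=1$ and $\chi_-(b)=0$, and let $T$ be the operator $\ad b$ of $B$. We estimate the rank of $T^\ell$, for $\ell=\lceil(n-1)/3\rceil$, in two ways.

The algebra $\lgo_+$ contains the regular element $\rho_+(b)$ and an element of $\ad e_3+\ngo$. By \eqref{comm}, their bracket is $\ad v$ with $v\in F^4\setminus F^5$. Bracketing repeatedly with $\rho_+(b)$, we see that $\ad F^4\subset\lgo_+$ and that $\rho_+(b)$ acts on $\ad F^4$ as a single Jordan block of size $n-4$. Hence
\[
\operatorname{rank}T^\ell\geq n-4-\ell\geq3,
\]
since $n\geq 11$. The image of $\lgo_+$ in $\qg^\CC/F^4\qg^\CC$ has dimension $2$, so we also obtain $\dim\lgo_+\geq n-2$. By conjugation, $\dim\ker\rho_-\leq2$.

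On the other hand, $\rho_-(b)\in\ad F^3+\ngo\subset\End_3$. Therefore $\rho_-(T^\ell B)\subset\End_{3\ell+1}=0$, and $\operatorname{rank}T^\ell\leq2$. So this case does not occur.

\smallskip
{\bf (B)} Second case: $\varphi_+$ and $\varphi_-$ are surjective.

We first check that
\begin{equation}\label{lcs}
\lgo_\pm^{\,j}=\ad F^{j+1}\qquad\text{for all } j\geq2 .
\end{equation}
The inclusion $\subset$ follows from \eqref{comm} and $\dg\subset\End_1$. For the other one, take elements of $\lgo_\pm$ congruent to $\ad e_1$ and $\ad e_2$ modulo $\ngo$. Their bracket is $\ad v$ with $v\in F^3\setminus F^4$, and we may bracket it repeatedly with the first element, which is regular.

By \eqref{lcs}, $\dim\lgo_+\geq 2+(n-3)$, so $K=\ker\rho_+$ has dimension at most $1$. Then $\rho_-(K)$ is an ideal of dimension at most $1$ of the nilpotent algebra $\lgo_-$. It is central, which means that $\rho_-([B,K])=0$.

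We claim that $\ker\varphi_+\subset\ker\varphi_-$. Let $b\in\ker\varphi_+$, so that $\rho_+(b)\in\ngo$. By \eqref{comm} and \eqref{lcs},
\[
\rho_+([B,b])\subset\ad F^{n-2}=\rho_+(B^{n-3}).
\]
Thus $[B,b]\subset B^{n-3}+K$, and $[B,[B,b]]\subset B^{n-2}+[B,K]$. Applying $\rho_-$ we get
\begin{equation}\label{deep}
[\lgo_-,[\lgo_-,\rho_-(b)]]\subset\ad F^{n-1}.
\end{equation}
Write $\rho_-(b)\in\ad u+\ngo$, and suppose that $u\notin F^{n-3}$. Then $[x,u]\notin F^{n-2}$ for some $x\in\hg^\CC$. Choose $D\in\lgo_-$ in $\ad x+\ngo$. By \eqref{comm}, $[D,\rho_-(b)]=\ad v$ with $v\in F^3\setminus F^{n-2}$. For a regular $D'\in\lgo_-$ we then have $D'v\notin F^{n-1}$, so that $[D',\ad v]\notin\ad F^{n-1}$. This contradicts \eqref{deep}. Hence $u\in F^{n-3}$, that is, $\varphi_-(b)=0$, and the claim is proved.

The two kernels have the same dimension, so they coincide. Consequently $\varphi_-=\sigma\varphi_+$ for an automorphism $\sigma$ of $\qg^\CC$. As $(\Id-\sigma)\varphi_+=\varphi_+-\varphi_-$ is surjective, $\sigma$ is fixed-point-free. But $\qg$ is filiform and characteristically nilpotent, so this is impossible by Lemma \ref{dich}. \qed

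\subsection{Existence}
It remains to produce algebras satisfying the hypothesis of Theorem \ref{ideal}. The ones below belong to the family of filtered deformations of $W_n$ studied by Millionshchikov \cite{M1}.

Let $L_1$ be the infinite dimensional Lie algebra with basis $e_1,e_2,\dots$ and bracket $[e_i,e_j]=(j-i)e_{i+j}$. The form $e^{i_1}\wedge\dots\wedge e^{i_p}$ has weight $i_1+\dots+i_p$. We use Goncharova's theorem \cite{G}: in characteristic zero, $H^p(L_1)$ is concentrated in the weights $(3p^2\pm p)/2$. In particular, a closed $3$-form of weight at most $11$ is exact.

\begin{prop}\label{exist}
For each $n\geq15$ there is an $n$-dimensional Lie algebra $\wg_n$ of Witt type, with rational structure constants, such that $\wg_n/F^{n-3}$ is characteristically nilpotent.
\end{prop}

\begin{proof}
We carry out the construction over $\mathbb Q$. The form $\psi_0=e^2\wedge e^5-3e^3\wedge e^4$ on $L_1$ is closed; only the triple $(e_1,e_2,e_4)$ has to be checked. Consider the $L_1$-module $M=F^{n-4}W_n$. We look for a $2$-cocycle
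\[
\psi=\sum_{r=0}^4\psi_r\otimes e_{n-4+r}
\]
with values in $M$, where $\psi_r$ has weight $7+r$.

Suppose that $1\leq r\leq4$ and that $\psi_0,\dots,\psi_{r-1}$ have been chosen so that the coboundary of the partial sum takes values in $F^{n-4+r}$. Its coefficient along $e_{n-4+r}$ is a $3$-form of weight $7+r\leq11$. This form is closed, since a coboundary is a cocycle. It is therefore exact, and we can choose $\psi_r$ to cancel it. In this way we obtain $\psi$.

The cocycle $\psi$ vanishes whenever one of its arguments is an $e_k$ with $k\geq11$. So it descends to $W_n$, and as $n-4\geq11$ we have $\psi(\psi(x,y),z)=0$ for all $x,y,z$. Hence $\mu+\psi$ is a Lie bracket. It is of Witt type, because $\psi(e_i,e_j)$ is a multiple of $e_{i+j+n-11}$. We call this algebra $\wg_n$.

Put $m=n-4$. The bracket of $\qg=\wg_n/F^{n-3}$ is $\mu+\nu$, where $\mu$ now denotes the bracket of $W_m$ and $\nu=\psi_0\otimes e_m$. Suppose that $D$ is a non-nilpotent derivation of $\qg$, and write $D=D_0+D_1+\cdots$ with $D_k$ of weight $k$. We separate the equation $\delta_\mu D+\delta_\nu D=0$ by weights, noting that $\nu$ raises weights by $m-7$.

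By Lemma \ref{witt} we may assume that $D_0=E_0$. Using the same lemma and subtracting inner derivations of $\qg$, we may also assume that $D_k=0$ for $1\leq k<m-7$. In weight $m-7$ the equation becomes
\[
\delta_\mu D_{m-7}=-\delta_\nu E_0=-(m-7)\nu .
\]
Now $\nu$ vanishes on $(e_2,e_3)$ and on all pairs $(e_1,e_j)$. By Lemma \ref{witt}, $D_{m-7}$ is a multiple of $E_{m-7}$, so $\delta_\mu D_{m-7}=0$. This gives $\nu=0$, a contradiction.
\end{proof}

\section{Examples and nilmanifolds}

For $n\geq7$, let $\fg_n$ be the filiform Lie algebra with basis $e_1,\dots,e_n$ and nonzero brackets
\[
[e_1,e_j]=e_{j+1}\quad(j\geq2),\qquad [e_2,e_j]=e_{j+2}+e_{j+4}\quad(j\geq3),
\]
where again $e_k=0$ for $k>n$. On the abelian ideal $F^3$, the vector $e_1$ acts as a single Jordan block $T$ of size $n-2\geq5$, and $e_2$ acts as $T^2+T^4$.

\begin{prop}\label{fn}
The algebra $\fg_n$ is an ideal of a nilpotent Lie algebra with a complex structure, but it is not a direct factor of any Lie algebra with a complex structure.
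\end{prop}

\begin{proof}
Let $\sigma$ be an automorphism of $\fg_n^\CC$, with $\sigma e_1\equiv\alpha e_1+\gamma e_2$ and $\sigma e_2\equiv\beta e_2$ modulo $F^3$. Conjugation by $\sigma|_{F^3}$ sends $T$ to $T'=\alpha T+\gamma(T^2+T^4)$, and
\[
T'^2+T'^4=\beta(T^2+T^4).
\]
The coefficients of $T^2$, $T^3$ and $T^4$ give successively $\beta=\alpha^2$, $\gamma=0$ and $\beta=\alpha^4$. Hence $\beta=1$. By Theorem \ref{filiform}, $\fg_n$ is not a direct factor.

The map $D$ with $De_1=0$ and $De_j=e_{j+4}$ for $j\geq2$ is a derivation of $\fg_n$. The algebra $\hg=\RR D\ltimes\fg_n$ is positively graded if we give $e_1$, $e_2-D$, $D$ and $e_j$ ($j\geq3$) the degrees $1$, $2$, $4$ and $j$, respectively. By Proposition \ref{double}, $\hg\oplus\hg$ has a complex structure, and it contains $\fg_n$ as an ideal.
\end{proof}

Every nilpotent Lie algebra of dimension at most $6$ is positively graded, as can be read off the classification \cite{Mg}. Together with Propositions \ref{double} and \ref{fn}, this gives the following.

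\begin{cor}
There is an $n$-dimensional nilpotent Lie algebra $\hg$ such that $\hg\oplus\hg$ has no complex structure if and only if $n\geq7$.
\end{cor}

The table records the ways in which our three families can occur in a Lie algebra with a complex structure.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
 & subalgebra & quotient & ideal & direct factor\\ \hline
$W_n$ & yes & yes & yes & yes\\ \hline
$\fg_n$, $n\geq7$ & yes & yes & yes & no\\ \hline
$\wg_n$, $n\geq15$ & yes & yes & no & no\\ \hline
\end{tabular}
\end{center}
\medskip

Since $\fg_n$ and $\wg_n$ are rational, the corresponding simply connected groups have lattices \cite{Ma}. Recall that a complex structure on a quotient $\Gamma\backslash G$ is called invariant if it comes from a left-invariant one on $G$.

\begin{cor}
{\rm (i)} For each $n\geq7$ there is an $n$-dimensional nilmanifold whose product with any nilmanifold has no invariant complex structure.

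{\rm (ii)} For each $n\geq15$ there is an $n$-dimensional simply connected nilpotent Lie group $H$, admitting lattices, such that no Lie group containing $H$ as a closed normal subgroup has a left-invariant complex structure. In particular, no quotient of such a group by a discrete subgroup has an invariant complex structure.
\end{cor}

\begin{proof}
Use $\fg_n$ and Proposition \ref{fn} for (i), and $\wg_n$ and Theorem \ref{ideal} for (ii).
\end{proof}

\begin{rem}
These statements concern invariant structures only. Also, Theorem \ref{ideal} is a sufficient condition: unlike the case of direct factors, we do not have a complete description of the filiform Lie algebras which occur as ideals.
\end{rem}

\end{document}
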